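\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Adeles}{{\mathbb A}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\con}{{\mathrm{con}}}
\newcommand{\mov}{{\mathrm{mov}}}
\newcommand{\defi}[1]{\textsf{#1}}
\DeclareMathOperator{\Spec}{Spec}
\numberwithin{equation}{section}

\title{Frobenius descent on symmetric powers of constant curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve of gonality at least $5$ over a finite field $\F$ and let $K/\F$ be a global function field. Berg and Voloch determined which adelic points of the symmetric square of $C$ over $K$ survive all Frobenius descents. We give a short proof of their theorem from the Nullstellensatz, elementary field theory and basic properties of the Jacobian. The same proof applies to the $d$th symmetric power of a curve of gonality greater than $2d$.
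\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a global function field over a finite field $\F$, and let $C/\F$ be a smooth, proper, geometrically irreducible curve with Jacobian $J$. The iterates of the Frobenius isogeny $F \colon J \to J$ restrict to finite coverings of any subvariety $X \subset J$. These coverings cut out a set $X(\Adeles_K)^{F^\infty}$ of adelic points containing $X(K)$. This note computes that set when $X$ is a symmetric power of $C$ of degree less than half the gonality.

We first recall some earlier work. Poonen and Voloch \cite{PV} showed that the Brauer--Manin obstruction cuts out the rational points on a large class of subvarieties of abelian varieties over $K$, and Creutz \cite{Cre} has extended their results. Both assume that the abelian variety has no nonzero isotrivial quotient. A constant variety behaves differently, because its points over the residue fields $\F_v$ are infinitely divisible by Frobenius. Thus all of $X(\Adeles_{K,\F}) = \prod_v X(\F_v)$ survives Frobenius descent. For constant curves of genus at least $2$, Creutz and Voloch \cite[Theorem 1.2]{CV} proved that $C(\Adeles_K)^{F^\infty} = C(K) \cup C(\Adeles_{K,\F})$; see \cite[Theorem 4.11]{CPV} for isotrivial curves.

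Berg and Voloch \cite[Theorem 3.5]{BV} treated the image $X$ of $C^{(2)}$ in $J$. Assuming that $C$ has no $g^1_2$, $g^1_3$ or $g^1_4$, they proved that
\begin{equation}\label{eq: BV}
X(\Adeles_K)^{F^\infty} = X(K) \cup X(\Adeles_{K,\F}) \cup Z,
\end{equation}
where $Z$ consists of the points $(y + Q_v)_v$ with $y \in C(K)$ and $Q_v \in C(\F_v)$. Their proof expresses a single Frobenius descent in terms of differentials, following Artin and Milne. The Riemann--Kempf theorem then turns a nonzero descent class into a point on the secant variety of the canonical curve, and the argument divides into cases according to the position of this point. To finish, they apply the theorem of Creutz and Voloch and iterate the descent, using a local-global principle for $H^1(K,\ker F)$.

\subsection{Results for symmetric powers of constant curves}
We prove \eqref{eq: BV} without any of these tools, and with no cases or iteration. The idea is to subtract two local components of a surviving point. Over a suitable field containing both $K_v$ and $K_w$, the class of $x_v - x_w$ is divisible by every power of Frobenius, so it is defined over the subfield $k$ of elements that are $p^n$th powers for all $n$. The gonality hypothesis forces the divisor $x_v - x_w$ itself to be defined over $k$. It follows that the nonconstant points of $x_v$ and $x_w$ cancel, and hence that they form a global divisor. Nothing here is special to degree $2$, so we state the result, Theorem \ref{thm: global}, for $C^{(d)}$.

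Two of the ingredients are familiar from other settings. The subfield $k$ of a separably closed field serves as the field of constants in Hrushovski's proof of the Mordell--Lang conjecture \cite{Hru}. The fact that a nontrivial relation $x + a' \sim x' + a$ among effective divisors of degree $d$ produces a $g^1_{2d}$ underlies Frey's bound on gonality \cite{Frey}. For $d=1$ it says that a non-hyperelliptic curve is a Sidon set in its Jacobian; see \cite{FFK}. The easy inclusion in Theorem \ref{thm: global} is proved as in \cite{BV}.

\section{Notation and Background}

Write $q$ for the cardinality of $\F$ and $p$ for its characteristic. For a place $v$ of $K$ and a uniformizer $t \in K$ at $v$, the completion is $K_v = \F_v((t))$. For a proper $\F$-variety $Y$, the set of \defi{adelic points} is $Y(\Adeles_K) = \prod_v Y(K_v)$. It contains the set $Y(\Adeles_{K,\F}) = \prod_v Y(\F_v)$ of \defi{reduced adelic points}.

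A field extension $L'/L$, not necessarily algebraic, is \defi{separable} if $M \otimes_L L'$ is reduced for every field extension $M/L$. This property is transitive, passes to subextensions, and has its usual meaning for algebraic extensions. The extension $K_v/K$ is separable by MacLane's criterion, since the basis $1, t, \dots, t^{p-1}$ of $K$ over $K^p$ remains linearly independent over $K_v^p = \F_v((t^p))$.

\subsection{Symmetric powers}\label{subsec: sym}
For a field $L \supset \F$ and $e \ge 0$, the set $C^{(e)}(L)$ consists of the effective divisors of degree $e$ on $C_L$. Since $\F$ is finite, $C$ has a divisor $E$ of degree $1$. It defines morphisms $\iota \colon C^{(e)} \to J$, $x \mapsto [x - eE]$, which satisfy $\iota(x + x') = \iota(x) + \iota(x')$. The geometric fibers of $\iota$ are, as schemes, the complete linear systems of degree $e$. For these facts see \cite[\S\S 3, 5]{Mil}.

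Fix $d \ge 1$ and assume from now on that $C$ has \defi{gonality greater than $2d$}, that is, $C_{\overline{\F}}$ has no $g^1_e$ with $e \le 2d$. For such $e$, every nonempty fiber of $\iota$ over $\overline{\F}$ is a reduced point, so
\begin{equation}\label{eq: immersion}
\iota \colon C^{(e)} \to J \text{ is a closed immersion for } e \le 2d.
\end{equation}
In particular we may identify $C^{(d)}$ with its image $X \subset J$.

Call a closed point of $C_L$ \defi{constant} if it lies over a closed point of $C$, or equivalently if its coordinates are algebraic over $\F$. (Coordinates always refer to an affine chart defined over $\F$.) Call it \defi{moving} otherwise. Every divisor $x$ on $C_L$ splits accordingly as
\[ x = x^\mov + x^\con. \]
This splitting commutes with any field extension $L'/L$, because $C_{L'} \to C$ factors through $C_L$.

If $L = K_v$, then $x^\con$ is the base change of a divisor on $C_{\F_v}$. Indeed, a constant point $Q$ lies over a closed point $Q_0$ of $C_{\F_v}$, with finite residue field $\F'$. As $\F' \otimes_{\F_v} K_v = \F'((t))$ is a field, the base change of $Q_0$ is exactly $Q$.

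\subsection{Descent obstructions}
Let $F \colon J \to J$ be the isogeny raising coordinates to the $q$th power. For $n \ge 1$ and a field $L \supset \F$, flat cohomology gives an exact sequence, functorial in $L$,
\begin{equation}\label{eq: kummer}
J(L) \xrightarrow{\,F^n\,} J(L) \xrightarrow{\,\delta_n\,} H^1(L, \ker F^n).
\end{equation}
A point $(x_v) \in X(\Adeles_K)$ \defi{survives $F^n$-descent} if some $\xi_n \in H^1(K, \ker F^n)$ restricts to $\delta_n(\iota(x_v))$ at every place $v$. We write $X(\Adeles_K)^{F^\infty}$ for the set of points that do so for all $n$. Iterating the $p$-power Frobenius instead gives the same set, since the $F^n$ are cofinal among its iterates.

\section{Frobenius Descent Obstruction}

\subsection{Comparing two local points}
We begin with a standard fact about fields.

\begin{lemma}\label{lem: field}
Let $\Omega$ be a separably closed field that is a separable extension of $K_v$, and let $k = \bigcap_n \Omega^{q^n}$. Then $k$ is algebraically closed, and any element of $k$ that is algebraic over $K_v$ is algebraic over $\F$.
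\end{lemma}

\begin{proof}
The field $k$ is perfect, so an irreducible polynomial over $k$ is separable. It therefore splits in each of the separably closed fields $\Omega^{q^n}$, and so its roots lie in $k$.

Let $\alpha \in k$ be algebraic over $K_v$. Its $q^n$th root in $\Omega$ is both separable and purely inseparable over $K_v(\alpha)$, and thus lies in $K_v(\alpha)$. But $K_v(\alpha)$ is a field of Laurent series $\F'((u))$ with $\F'$ finite. Hence $\alpha \in \bigcap_n \F'((u^{q^n})) = \F'$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem: compare}
Let $(x_v) \in X(\Adeles_K)^{F^\infty}$ and let $v, w$ be places of $K$. Suppose that $K_v$ and $K_w$ are embedded in a field $\Omega$, that the two embeddings agree on $K$, and that $\Omega$ is separable over both $K_v$ and $K_w$. Then $x_v^\mov$ and $x_w^\mov$ become equal on $C_\Omega$.
\end{lemma}

\begin{proof}
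We may replace $\Omega$ by its separable closure. Let $k = \bigcap_n \Omega^{q^n}$, let $x, x' \in X(\Omega)$ be the base changes of $x_v, x_w$, and put $z = \iota(x) - \iota(x') \in J(\Omega)$. Both $\delta_n(\iota(x))$ and $\delta_n(\iota(x'))$ are the restriction of $\xi_n$ to $\Omega$. By \eqref{eq: kummer}, $z \in F^n(J(\Omega))$ for every $n$. The coordinates of $z$ therefore lie in $k$, that is, $z \in J(k)$.

The fiber over $z$ of the subtraction map $X_k \times X_k \to J_k$ is a $k$-scheme of finite type. It is nonempty, as it has the $\Omega$-point $(x, x')$. Since $k$ is algebraically closed, the Nullstellensatz gives it a $k$-point $(a, a')$. Now $x + a'$ and $x' + a$ are effective divisors of degree $2d$ with the same image in $J(\Omega)$. They are equal by \eqref{eq: immersion}, so
\[ x - x' = a - a' \quad \text{as divisors on } C_\Omega. \]
Let $P$ be a point in the support of this divisor. The right side shows that the coordinates of $P$ lie in $k$. The left side shows that they are algebraic over $K_v$ or over $K_w$. By Lemma \ref{lem: field}, $P$ is constant. Hence $(x - x')^\mov = 0$.
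\end{proof}

\subsection{Frobenius descent on symmetric powers of a curve}

\begin{theorem}\label{thm: global}
Let $C$ have gonality greater than $2d$, and let $X$ be the image of $C^{(d)}$ in $J$. Then
\[ X(\Adeles_K)^{F^\infty} = \bigcup_{e=0}^{d} \left\{ (y + c_v)_v \;:\; y \in C^{(e)}(K),\ (c_v) \in C^{(d-e)}(\Adeles_{K,\F}) \right\}. \]
In particular, \eqref{eq: BV} holds for the symmetric square of a curve with no $g^1_2$, $g^1_3$ or $g^1_4$.
\end{theorem}

\begin{proof}
Let $(x_v) \in X(\Adeles_K)^{F^\infty}$. By \S\ref{subsec: sym}, each $x_v^\con$ is defined over $\F_v$. We must show that the $x_v^\mov$ all come from one divisor on $C_K$.

Take places $v, w$ and consider the nonzero ring $R = K_v \otimes_K K_w$. It is reduced because $K_w/K$ is separable. So for each minimal prime $\pp$ of $R$, the localization $R_\pp$ is a field. This field is separable over $K_v$: for any extension $M/K_v$, the ring $M \otimes_{K_v} R_\pp$ is a localization of the reduced ring $M \otimes_K K_w$. By symmetry it is also separable over $K_w$. Lemma \ref{lem: compare} shows that $x_v^\mov$ and $x_w^\mov$ become equal over every such $R_\pp$.

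In particular these divisors have the same degree $e$, and the corresponding morphisms from $\Spec K_v$ and $\Spec K_w$ to $C^{(e)}$ have the same image point. Choose an affine chart containing that point, and let $\alpha \in K_v$ and $\beta \in K_w$ be corresponding coordinates of $x_v^\mov$ and $x_w^\mov$. Then $\alpha \otimes 1 - 1 \otimes \beta$ lies in every minimal prime of the reduced ring $R$, so it is zero. Expanding $\beta$ in a $K$-basis of $K_w$ containing $1$, we find that $\alpha$ and $\beta$ are the same element of $K$. Thus $x_v^\mov$ and $x_w^\mov$ come from one point $y \in C^{(e)}(K)$. As $y$ is determined by $x_v^\mov$, keeping $v$ fixed and varying $w$ gives $x_w = y + x_w^\con$ for all $w$, as required.

Conversely, suppose that $x_v = y + c_v$ with $y \in C^{(e)}(K)$ and $c_v \in C^{(d-e)}(\F_v)$. Since $F$ is bijective on $J(\F_v)$, we have $\delta_n(\iota(c_v)) = 0$. So $(x_v)$ survives $F^n$-descent for every $n$, with $\xi_n = \delta_n(\iota(y))$.

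For $d = 2$, the sets indexed by $e = 2, 1, 0$ are $X(K)$, $Z$ and $X(\Adeles_{K,\F})$, respectively. This gives \eqref{eq: BV}.
\end{proof}

\begin{remark}
The proof uses the descent condition only at $v$ and $w$, and it allows $v = w$. The theorem therefore remains true if the set of all places is replaced by any nonempty subset. For instance, if $x \in X(K_v)$ and every $\delta_n(\iota(x))$ comes from $H^1(K, \ker F^n)$, then $x$ is the sum of an effective divisor defined over $K$ and one defined over $\F_v$.
\end{remark}

\end{document}
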